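\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\DD}{{\cal D}}
\newcommand{\GG}{{\cal G}}
\newcommand{\FF}{{\cal F}}
\newcommand{\NN}{{\cal N}}
\newcommand{\HH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\xb}{\bar x}
\begin{document}

\begin{center}
{\bf\Large Higgs Mediated Electron EDM in the Next-to-MSSM:\\[3mm]
Where a Maximal CP Phase Survives}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\medskip\noindent
We derive an analytic formula for the complete two-loop electric dipole moment
(EDM) of the electron induced by the tree-level CP phase $\phi$ of the
$Z_3$-symmetric next-to-minimal supersymmetric standard model. It holds for
decoupled sfermions, at leading order in the ratio of the weak scale to the new
masses. It is exact in $\phi$, in $\tan\beta$, and in all ratios of the new
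masses. We draw two consequences. Near Higgs alignment, with
$|\kappa|\le\lambda/3$ and $\tan\beta\ge2$, the contributions cannot cancel, and
we obtain a limit on $\phi$ that needs no parameter scan. Away from alignment
the EDM has a zero, whose position at large $\tan\beta$ is independent of $\phi$.
There a maximal phase satisfies the present electron EDM limit without the help
of a second phase. We comment on electroweak baryogenesis.

\section{Introduction}

The next-to-minimal supersymmetric standard model (NMSSM)~\cite{review} has two
features of interest for electroweak baryogenesis (EWBG). Its singlet can make
the phase transition strongly first order~\cite{FTT}, and its Higgs potential
contains a physical CP phase $\phi=\phi'_\kappa-\phi'_\lambda$ at tree level.

Cheung, Hou, Lee, and Senaha~\cite{CHLS} showed that this phase generates EDMs
mainly through two-loop Barr--Zee diagrams~\cite{BZ}. Their numerical study left
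room for $\phi\sim90^\circ$, and they later used such a phase for
EWBG~\cite{singlino}. King {\it et al.}~\cite{King} still found points with a
maximal phase under the limit $|d_e|\lesssim10^{-28}\,e$\,cm. Cancellations
between $\phi$ and gaugino or Higgsino phases were studied in Ref.~\cite{BGS}.
Cancellations among Higgs-mediated diagrams are also familiar from two-doublet
models~\cite{cancel}.

Since then the limit has improved to~\cite{JILA}
\begin{equation}\label{exp}
|d_e|<4.1\times10^{-30}\ e\,{\rm cm}\,.
\end{equation}
Moreover, Ning and Ramsey-Musolf~\cite{NRM} pointed out that the earlier NMSSM
calculations omit the $W$ loops, the charged-Higgs loops, and the kite diagrams.
They supplied these by adapting the two-doublet result of Altmannshofer, Gori,
Hamer, and Patel~\cite{AGHP}, and found that the new terms can reverse the sign
of $d_e$. Their analysis, the most complete we know of, is numerical. It gives
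$|\sin\phi|\lesssim10^{-2}$ at one benchmark of the general NMSSM and includes a
scan over $|\sin\phi|\le0.1$. It does not decide whether a maximal phase is
allowed elsewhere, and no finite scan can rule out a narrow region of
cancellation.

In this work we address both questions analytically, with the complete set of
diagrams. Heavy-mass expansions are known for two-doublet
models~\cite{AGHP,decoupling} and for split supersymmetry~\cite{GR}. They do not
suffice here, because the singlet scalars, the singlino, the Higgsinos, and the
second doublet all contribute at the same order. Our results are:
\begin{itemize}
\item[(i)] a formula for $d_e$ that requires no diagonalization of mass
matrices, Eqs.~(\ref{main})--(\ref{ksigma});
\item[(ii)] a strictly positive lower bound on $|d_e/\sin\phi|$ throughout a
region around Higgs alignment, Eq.~(\ref{bound});
\item[(iii)] a zero of $d_e$ outside that region which exists for every $\phi$,
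Eq.~(\ref{zero}).
\end{itemize}
To our knowledge these are new; the diagrams themselves are known. The results
need new states well above the weak scale. They cover the couplings used in
Ref.~\cite{CHLS}, but not its light spectrum.

Sections 2 and 3 set up the Higgs sector and its couplings. Section 4 derives the
EDM, Section 5 analyzes the constraint, and Section 6 contains our conclusions.
Loop functions are treated in two appendices.

\section{Higgs sector with a tree-level CP phase}

As in Ref.~\cite{CHLS} we take
\begin{equation}
W\supset\lambda\widehat S\widehat H_u\widehat H_d+\frac{\kappa}{3}\widehat S^3,
\qquad
V_{\rm soft}\supset\lambda A_\lambda SH_uH_d-\frac13\kappa A_\kappa S^3+{\rm h.c.}
\end{equation}
We rephase the fields so that $\lambda$ and the vacuum expectation values (VEVs)
$v_u$, $v_d$, $v_S$ are positive. Then $\kappa=|\kappa|e^{i\phi}$. The gaugino
masses $M_{1,2}$ are assumed real in this basis. The sfermions are decoupled, and
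we keep only their real corrections to the doublet quartic couplings, which
allow the observed Higgs mass $m_h$. We write $s_\beta$, $c_\beta$, $t_\beta$,
$s_{2\beta}$, $c_{2\beta}$, $s_W$, $c_W$ for the usual trigonometric functions.

The Higgsino and singlino masses are
\begin{equation}
\mu=\lambda v_S/\sqrt2\,,\qquad M=\sqrt2\,|\kappa|v_S=2|\kappa|\mu/\lambda\,.
\end{equation}
Let $\Phi_u=H_u$ and define $\Phi_d$ by $H_uH_d=-\Phi_d^\dagger\Phi_u$. In the
Higgs basis, $\Phi_d=c_\beta\HH_1-s_\beta\HH_2$ and
$\Phi_u=s_\beta\HH_1+c_\beta\HH_2$, with
\begin{equation}
\HH_1=\begin{pmatrix}G^+\\ \frac{v+h+iG^0}{\sqrt2}\end{pmatrix},\qquad
\HH_2=\begin{pmatrix}H^+\\ \frac{H+iA}{\sqrt2}\end{pmatrix},\qquad
S=\frac{v_S+s+ia}{\sqrt2}\,,
\end{equation}
and $v=246$ GeV. The masses of $\HH_2$, $s$, and $a$ are $m_A$, $m_s$, and $m_a$.
We denote by $\Lambda$ the smallest of $\mu,M,m_A,m_s,m_a,|M_{1,2}|$ and expand in
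$v^2/\Lambda^2$.

At lowest order the tadpole conditions make $\kappa A_\kappa$ real, and $s$ and
$a$ do not mix. With $S_0=v_S/\sqrt2$ one has $m_a^2=3\kappa A_\kappa S_0$ and
$m_s^2=4|\kappa|^2S_0^2-\kappa A_\kappa S_0$, so that
\begin{equation}\label{sumrule}
m_s^2+\tfrac13m_a^2=M^2 .
\end{equation}
The vacuum energy relative to $S=0$ is $S_0^2(m_a^2/9-M^2/4)$. A global minimum
therefore requires
\begin{equation}\label{global}
m_a\le\tfrac32M\,,\qquad\mbox{equivalently}\qquad m_a\le3m_s\,.
\end{equation}

\section{Higgs-boson couplings}

The singlet enters the doublet potential through
\begin{equation}
\lambda^2|S|^2\big(|\Phi_u|^2+|\Phi_d|^2\big)
-\big[B(S)\,\Phi_d^\dagger\Phi_u+{\rm h.c.}\big],\qquad
B=\lambda A_\lambda S+\lambda\kappa^*S^{*2}.
\end{equation}
The doublet tadpole conditions require $B(S_0)$ to be real and equal to
$b=m_A^2s_\beta c_\beta$. Its second term is $b_2=\frac12\mu Me^{-i\phi}$. Hence
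the fluctuation of $B$ is $[(b+b_2)s+i(b-3b_2)a]/v_S$. We introduce
\begin{equation}
X=\tfrac12m_A^2s_{2\beta}^2\,,\qquad Y=\tfrac12s_{2\beta}\,\mu M\cos\phi\,,\qquad
J=\tfrac12\mu M\sin\phi=\tfrac12\lambda|\kappa|v_S^2\sin\phi\,.
\end{equation}
The trilinear couplings are then
\begin{equation}
V\supset\sum_{\sigma=s,a}\frac{\sigma}{v_S}\Big[p_\sigma|\HH_1|^2+r_\sigma|\HH_2|^2
+\big(w_\sigma\HH_2^\dagger\HH_1+{\rm h.c.}\big)\Big],
\end{equation}
with
\begin{align}
p_s&=2\mu^2-X-Y, & r_s&=2\mu^2+X+Y, & w_s&=-\frac{c_{2\beta}}{s_{2\beta}}(X+Y)-iJ,
\nonumber\\
p_a&=3s_{2\beta}J, & r_a&=-3s_{2\beta}J, & w_a&=3c_{2\beta}J+i\,\frac{X-3Y}{s_{2\beta}}\,.
\label{pw}
\end{align}
The CP-odd products are $p_\sigma{\rm Im}\,w_\sigma=-J\hat p_\sigma$ and
$r_\sigma{\rm Im}\,w_\sigma=-J\hat r_\sigma$, where
\begin{equation}
\hat p_s=p_s\,,\qquad\hat r_s=r_s\,,\qquad\hat r_a=-\hat p_a=3(X-3Y)\,.
\end{equation}

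The singlet--doublet entries of the mass matrix are
${\cal M}^2_{\sigma h}=vp_\sigma/v_S$ and
${\cal M}^2_{\sigma H}+i{\cal M}^2_{\sigma A}=vw_\sigma/v_S$, while
${\cal M}^2_{hA}={\cal M}^2_{HA}=0$. Let $t$ be the squared Euclidean momentum and
$D_i=1/(t+m_i^2)$. To leading order the mixed propagators are
\begin{equation}\label{prop}
D_{\sigma j}=-{\cal M}^2_{\sigma j}D_\sigma D_j\quad(j=h,H,A),\qquad
D_{hA}=-\frac{v^2J}{v_S^2}\sum_\sigma\hat p_\sigma D_hD_\sigma D_A\,.
\end{equation}
Mixing with $s$ lowers $m_h^2$ by
\begin{equation}\label{delta}
\delta^2=\frac{\lambda^2v^2p_s^2}{2\mu^2m_s^2}\,.
\end{equation}
This shift does not decouple, so a sizable $\lambda$ favours the alignment
condition $p_s\simeq0$~\cite{align}.

The electron couplings are
\begin{equation}\label{yuk}
-{\cal L}=\frac{m_e}{v}\,\bar e_L\big[h-t_\beta(H+iA)\big]e_R
+\frac{\sqrt2\,m_e}{v_d}\,\bar\nu_L\Phi_d^+e_R+{\rm h.c.}
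\end{equation}
The Higgsinos form a Dirac doublet $\Psi$ with $\Psi_L=\widetilde H_u$. After the
singlino mass is made real,
\begin{equation}\label{ino}
-{\cal L}=\lambda S\,\bar\Psi P_L\Psi+\lambda e^{-i\phi/2}
\Big[\bar\Psi\Phi_uP_L\widetilde S-\Phi_d^\dagger\,\overline{\widetilde S}P_L\Psi\Big]
+{\rm h.c.}
\end{equation}

\section{Synopsis of the electron EDM}

We define $d_e$ by
${\cal L}=-\frac i2d_e\,\bar e\sigma^{\mu\nu}\gamma_5e\,F_{\mu\nu}$ and work at
first order in $m_e$. Loops of fermions lighter than the top quark are neglected.
The two-loop result at order $1/\Lambda^2$ is
\begin{equation}\label{main}
\frac{d_e}{e}=\frac{\alpha\,m_e}{32\pi^3}\,\lambda|\kappa|\sin\phi\;\DD\,,\qquad
\DD=\DD_1+\DD_2+\DD_H+\DD_W\,,
\end{equation}
where
\begin{align}
\DD_1&=s_{2\beta}\int_0^\infty\!dt\,\Big\{3\GG D_a\big[(1+\zeta tD_Z)D_h-\eta D_A\big]
-\frac{\NN_1}{2s_W^2}\,(D_W-D_A)\Big\},\label{D1}\\
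\DD_2&=t_\beta\int_0^\infty\!dt\,D_A\Big[3\eta\,\GG D_a-\eta\,\FF D_s
-\frac{\NN_2}{s_W^2}\Big],\label{D2}\\
\DD_H&=t_\beta\sum_\sigma\hat r_\sigma\int_0^\infty\!dt\,D_A\int_0^1\!dx\,
\frac{x\xb}{\Delta_{AA}}\Big[\frac{x\xb}{8s_W^2\Delta_{A\sigma}}
-\frac\eta2D_\sigma\Big],\label{DH}\\
\DD_W&=\frac{t_\beta}{m_A^2}\sum_\sigma\frac{\hat p_\sigma}{m_\sigma^2}\,k_\sigma\,.
\label{DW}
\end{align}
Here $\xb=1-x$ and $\Delta_{ij}=xm_i^2+\xb m_j^2+x\xb t$, and the labels $\mu$ and
$M$ stand for those masses. The gauge factors and form factors are
\begin{gather}
\eta=1+\zeta=\frac1{8s_W^2}+\frac3{8c_W^2}\,,\\
\GG=\int_0^1\!dx\,\frac{\mu^2}{\Delta_{\mu\mu}}\,,\qquad
\FF=\int_0^1\!dx\,\frac{\mu^2(1-2x\xb)}{\Delta_{\mu\mu}}\,,\qquad
\NN_j=\int_0^1\!dx\,\frac{\mu^2(x\xb)^j}{\Delta_{\mu\mu}\Delta_{\mu M}}\,.
\end{gather}
With $\rho=m_A^2/m_\sigma^2$,
\begin{align}
k_\sigma&=k_0+\frac{k_1}{t_\beta^2}-\frac3{16c_W^2}
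\Big[\ln\frac{m_\sigma^2}{m_W^2}-\frac{\ln\rho}{\rho-1}\Big]
+\frac{\omega(\rho)}{16s_W^2}\,,\nonumber\\
\omega(\rho)&=\frac{\rho\ln\rho}{\rho-1}
-\frac2{\rho^2}\int_0^\rho\!d\tau\,\frac{\tau^2\ln\tau}{\tau-1}\,.
\label{ksigma}
\end{align}
The constants $k_0=-1.81$ and $k_1=3.89$ depend only on standard-model masses, and
$0\le\omega\le1/2$ (Appendix B). At fixed $t_\beta$ and fixed mass ratios, the
omitted terms carry a further factor $v^2/\Lambda^2$, up to logarithms.

To derive these expressions we use a common formula for Barr--Zee diagrams.
Define $\widehat F$ by $\sigma\!\cdot\!\widehat F=\sigma\!\cdot\!F\gamma_5$. Let the
inner loop generate the vertex
$\varphi^\dagger[\cA(t)F^{\mu\nu}+\cB(t)\widehat F^{\mu\nu}]\partial_\mu V_\nu$
between a scalar $\varphi$ and a vector $V$. If the Yukawa interaction is
$-y_e\varphi\bar f_Le_R$, then
\begin{equation}\label{master}
d_e=-\frac{g_e}{32\pi^2}\,{\rm Im}\int_0^\infty\!dt\;tD_VD_\varphi\;y_e\,(\cA+\cB)\,.
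\end{equation}
For $V=W$ we have $g_e=g/\sqrt2$. For a neutral $V$, $g_e$ is the sum of its
couplings to $e_L$ and $e_R$. This formula and the vertices are obtained in
Appendix A.

\subsection{Chargino and neutralino loops}

The vertex $\cA+\cB$ is of order $1/\Lambda$ for a singlet scalar and of order
$v/\Lambda^2$ for a doublet. Singlet--doublet mixing costs a factor $v/\Lambda$.
Only two classes of diagrams therefore survive at our order.

The first class has a singlet vertex with no insertion of $v$, so only the
charged Higgsino runs in the loop. If its vector coupling is $g_\Psi$,
Eqs.~(\ref{ino}) and (\ref{AB}) give
\begin{equation}
(\cA+\cB)_s=\frac{e\,g_\Psi}{4\pi^2v_S}\,\FF\,,\qquad
(\cA+\cB)_a=-i\,\frac{e\,g_\Psi}{4\pi^2v_S}\,\GG\,.
\end{equation}
The product $g_eg_\Psi$ equals $-2e^2$ for the photon and $-2e^2\zeta$ for the $Z$.
Using Eq.~(\ref{yuk}) in Eq.~(\ref{master}), we find
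\begin{equation}
\frac{d_e}{e}=-\frac{\alpha\,m_e}{16\pi^3vv_S}\int_0^\infty\!dt\,(1+\zeta tD_Z)
\big[t_\beta\FF D_{sA}+\GG\,(D_{ah}-t_\beta D_{aH})\big].
\end{equation}
Now insert Eqs.~(\ref{pw}) and (\ref{prop}), and use
$-t_\beta c_{2\beta}=t_\beta-s_{2\beta}$. In terms without $D_h$ we may set
$tD_Z=1$. This gives the $\GG$ and $\FF$ terms of $\DD_1+\DD_2$.

The second class has a doublet vertex with one insertion of $v$ and a
CP-conserving scalar propagator. Gaugino--Higgsino loops are then real and do not
contribute, which is why $M_{1,2}$ are absent from $\DD$. The singlino--Higgsino
loop can emit the photon only if $V=W$. Its phase-dependent part is (Appendix A)
\begin{equation}\label{singlino}
\varphi^\dagger(\cA+\cB)=\frac{eg\lambda^2\mu M}{8\pi^2}\int_0^1\!
\frac{x\xb\,dx}{\Delta_{\mu\mu}\Delta_{\mu M}}
\Big[(1-x\xb)\,e^{i\phi}v_d\Phi_u^--x\xb\,e^{-i\phi}v_u\Phi_d^-\Big].
\end{equation}
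In the Landau gauge $\langle\Phi_d^+\Phi_u^-\rangle=s_\beta c_\beta(1/t-D_A)$ and
$\langle\Phi_d^+\Phi_d^-\rangle=c_\beta^2/t+s_\beta^2D_A$. Equation~(\ref{master})
then adds to $\DD$ the term
\begin{equation}
-\frac1{s_W^2}\int_0^\infty\!dt\;tD_W\Big[s_\beta c_\beta\Big(\frac1t-D_A\Big)\NN_1
+t_\beta D_A\,\NN_2\Big].
\end{equation}
Setting $tD_W=1$ where it multiplies $D_A$ completes Eqs.~(\ref{D1}) and (\ref{D2}).

\subsection{Charged-Higgs loops}

Only the coupling $r_\sigma\sigma H^+H^-/v_S$ is large enough to contribute. For
neutral exchange, Eq.~(\ref{scalar}) gives
\begin{equation}
\cA=\frac{e\,g_\Psi r_\sigma}{8\pi^2v_S}\int_0^1\!dx\,\frac{x\xb}{\Delta_{AA}}\,,
\end{equation}
since $H^+$ and $\Psi^+$ have the same gauge charges. This vertex is joined to the
electron by $-it_\beta(m_e/v)D_{\sigma A}$, which yields the second term of
Eq.~(\ref{DH}).

For $W^\pm H^\mp$ exchange the neutral line of the loop mixes $\sigma$ with
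$\HH_2^0$. The mixing replaces $1/\Delta$ by its divided difference in the neutral
squared mass, $-\xb/(\Delta_{AA}\Delta_{A\sigma})$. Thus
\begin{equation}
\cA=-\frac{egv}{16\pi^2v_S^2}\sum_\sigma r_\sigma w_\sigma\int_0^1\!dx\,
\frac{x^2\xb^2}{\Delta_{AA}\Delta_{A\sigma}}\,.
\end{equation}
With $y_e=-\sqrt2\,t_\beta m_e/v$ this yields the first term of Eq.~(\ref{DH}).

\subsection{$W$ loops, kite diagrams, and top loops}

For the remaining diagrams we use the gauge-independent result of
Ref.~\cite{AGHP}, as extended to five neutral scalars in Ref.~\cite{NRM}. In terms
of the orthogonal mixing matrix $O$, it reads
\begin{equation}\label{K}
\frac{d_e}{e}=-\frac{\alpha\,m_e\,t_\beta}{64\pi^3v^2}\sum_{i=1}^5O_{hi}O_{Ai}\,K(m_i^2)\,,
\end{equation}
with the kernel $K$ specified in Appendix B. The top loop also has terms
proportional to $O_{Hi}O_{Ai}$. They are of higher order: this product is
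$O(v^4/\Lambda^4)$ for the light state, and the top kernel is power suppressed for
the heavy states.

By Eq.~(\ref{prop}), the sum in Eq.~(\ref{K}) is
$-(v^2J/v_S^2)\sum_\sigma\hat p_\sigma K[m_h^2,m_\sigma^2,m_A^2]$, where the
brackets denote the second divided difference. For $m_h\ll\Lambda$ we obtain
Eq.~(\ref{DW}) with
\begin{equation}\label{kK}
4k_\sigma=K(m_h^2)-K(m_A^2)-\frac{\rho}{\rho-1}\big[K(m_\sigma^2)-K(m_A^2)\big].
\end{equation}
The limits of $K$ in Appendix B turn this into Eq.~(\ref{ksigma}). Note that
$\hat p_\sigma$ grows like $m_A^2$. Raising $m_A$ alone does not remove $\DD_W$.

\section{Analysis of the EDM constraint}

We use $m_h=125.2$, $m_W=80.37$, $m_Z=91.19$, and $m_t=172.5$ GeV, together with
$\alpha=1/129$ and $c_W=m_W/m_Z$. Then $\eta=1.043$, $1/(4s_W^2)=1.120$, and
$3/(16c_W^2)=0.2414$. The limit (\ref{exp}) becomes
\begin{equation}\label{limit}
\lambda|\kappa|\,|\DD\sin\phi|<0.052\ {\rm TeV}^{-2}.
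\end{equation}
All numbers below were evaluated by hand from the formulas given.

\subsection{A lower bound near alignment}

Consider the region
\begin{equation}\label{region}
|\kappa|\le\lambda/3\,,\qquad 400\ {\rm GeV}\le m_a\le3m_s\,,\qquad p_s\le\mu^2/8\,.
\end{equation}
The first condition includes all couplings scanned in Ref.~\cite{CHLS}. The upper
limit on $m_a$ is the global minimum condition. The last condition admits the
aligned value of $m_A$, all larger values, and slightly smaller ones. We shall
show that everywhere in this region, and for every $\phi$,
\begin{equation}\label{bound}
\DD\ \ge\ C\,\frac{s_{2\beta}}{m_a^2}\,,\qquad
C=\begin{cases}4.8+1.9\,\ell&(t_\beta\ge5),\\ 0.8+1.3\,\ell&(t_\beta\ge2),\end{cases}
\qquad\ell=\ln\frac{m_a^2}{(400\ {\rm GeV})^2}\,.
\end{equation}

Equations~(\ref{global}) and (\ref{region}) imply $m_a\le\frac32M\le\mu$,
$|Y|\le s_{2\beta}\mu^2/3$, and $X\ge\frac{15}8\mu^2-Y$. Hence
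\begin{equation}
\mu^2\le uX\,,\qquad|Y|\le yX\,,\qquad m_A^2\ge n\,m_a^2\,,
\end{equation}
where $(u,y,n)=(0.573,\,0.074,\,23.6)$ for $t_\beta\ge5$ and
$(0.622,\,0.166,\,5)$ for $t_\beta\ge2$. We also use the identity
$t_\beta X/m_A^2=s_\beta^2s_{2\beta}$. Since
$\mu^2/\xb+M^2/x\ge(\mu+M)^2\ge\frac{25}9m_a^2$, the form factors satisfy
\begin{equation}\label{ineq}
0\le\FF\le\GG\le1\,,\qquad0\le4\NN_2\le\NN_1\le\frac{\GG}{t+\frac{25}9m_a^2}\,.
\end{equation}
We bound the four terms in turn.

\begin{itemize}
\item \underline{$\DD_1$}: Rearranging Eq.~(\ref{D1}) gives
\begin{align}
\frac{\DD_1}{s_{2\beta}}={}&\int dt\,(D_h-D_A)\Big[3\eta\GG D_a-\frac{\NN_1}{2s_W^2}\Big]
\nonumber\\
&-3\zeta m_Z^2\int dt\,\GG D_aD_ZD_h-\frac1{2s_W^2}\int dt\,\NN_1(D_W-D_h)\,.
\end{align}
In the second line use $\GG D_a\le1/m_a^2$ and $\NN_1\le9/(25m_a^2)$. That line is
then at least $-(0.092+0.715)/m_a^2$.

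The first integrand is positive by Eq.~(\ref{ineq}), so we may keep only
$t\le m_a^2$. There $\GG\ge(1+t/6\mu^2)^{-1}\ge6/7$ by convexity, and the square
bracket exceeds $1.94\,\GG D_a$. Also $D_h-D_A\ge D_h(n-0.1)/(n+1)$. Finally
$m_a^2\int_0^{m_a^2}dt\,D_hD_a\ge\ln(m_a^2/2m_h^2)$. Therefore
\begin{equation}
\frac{m_a^2\DD_1}{s_{2\beta}}\ge1.66\,\frac{n-0.1}{n+1}\,(1.63+\ell)-0.81\,.
\end{equation}

\item \underline{$\DD_2$}: The bracket in Eq.~(\ref{D2}) is at least $\GG$ times
\[
\frac{3\eta-1/(4s_W^2)}{t+m_a^2}-\frac{\eta}{t+m_a^2/9}\,.
\]
This is negative only for $t<0.85\,m_a^2$, and its negative part integrates to more
than $-1.02$. With $\GG D_A\le1/m_A^2$ we get $\DD_2\ge-1.02\,t_\beta/m_A^2$, so
\begin{equation}
\frac{m_a^2\DD_2}{s_{2\beta}}\ge-1.02\,u\,s_\beta^2\,.
\end{equation}

\item \underline{$\DD_H$}: Both $\hat r_\sigma$ are positive, and their sum is at
most $(4+2u+10y)X$. Drop the positive term of Eq.~(\ref{DH}), and use
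$\int dx\,x\xb/\Delta_{AA}\le1/(6m_A^2)$ and $m_\sigma\ge m_a/3$. This gives
\begin{equation}
\frac{m_a^2\DD_H}{s_{2\beta}}\ge-\frac{\eta}{12}\,(4+2u+10y)\,
\frac{\ln9n}{n-1/9}\;s_\beta^2\,.
\end{equation}

\item \underline{$\DD_W$}: Equation~(\ref{ksigma}) with $\omega\le1/2$ shows that
both $k_\sigma$ are negative. For $\sigma=a$ we have $\rho\ge n$, so
$-k_a\ge2.25+0.24\,\ell$ for $t_\beta\ge5$ and $-k_a\ge1.37+0.24\,\ell$ for
$t_\beta\ge2$. The $a$ term contributes at least $3(1-3y)|k_a|s_\beta^2$ to
$m_a^2\DD_W/s_{2\beta}$.

The $s$ term is negative only if $0<p_s\le uX/8$. Since $\omega\ge0$, we have
$|k_s|\le1.81+0.2414\ln(m_s^2/m_W^2)$. This bound divided by $m_s^2$ is largest at
$m_s=m_a/3$. The $s$ term thus contributes at least
$-\frac98u\,(2.06+0.25\,\ell)\,s_\beta^2$.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{lcc}\hline
 & $t_\beta\ge5$ & $t_\beta\ge2$\\ \hline
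$\DD_1$ & $1.77+1.58\,\ell$ & $1.39+1.35\,\ell$\\
$\DD_2/s_\beta^2$ & $-0.59$ & $-0.64$\\
$\DD_H/s_\beta^2$ & $-0.12$ & $-0.47$\\
$\DD_W/s_\beta^2$, $a$ term & $5.25+0.56\,\ell$ & $2.06+0.36\,\ell$\\
$\DD_W/s_\beta^2$, $s$ term & $-1.33-0.17\,\ell$ & $-1.45-0.18\,\ell$\\ \hline
\end{tabular}
\caption{Lower bounds in the region (\ref{region}), in units of $s_{2\beta}/m_a^2$.}
\label{tab:bound}
\end{table}

Table~\ref{tab:bound} collects the values. For $t_\beta\ge5$ its last four rows sum
to $3.21+0.39\,\ell$, and $s_\beta^2\ge0.96$. For $t_\beta\ge2$ they sum to at least
$-0.50$, and $s_\beta^2\le1$. Adding the first row proves Eq.~(\ref{bound}).

Combining Eqs.~(\ref{limit}) and (\ref{bound}), we find for $t_\beta\ge5$
\begin{equation}\label{phasebound}
\lambda|\kappa|\,s_{2\beta}\,|\sin\phi|<\frac{0.052}{C}\Big(\frac{m_a}{\rm TeV}\Big)^2
<0.011\,\Big(\frac{m_a}{\rm TeV}\Big)^2 .
\end{equation}
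No tuning of the other parameters within the region can weaken this limit.

As an illustration take $\lambda=0.81$, $|\kappa|=0.08$, and $t_\beta=5$, the
benchmark couplings of Ref.~\cite{CHLS}, and let the mass scale be free. The
condition on $p_s$ is then mild. By Eq.~(\ref{delta}) and $m_s\le M$, violating it
would lower $m_h^2$ by more than $(89\ {\rm GeV})^2$. Equation~(\ref{phasebound})
gives $|\sin\phi|<0.07$ at $m_a=400$ GeV. Within the region, a maximal phase
requires $m_a>2.3$ TeV and hence $\mu>7.7$ TeV.

The bound also limits a CP-violating quantity relevant to EWBG. When $|\HH_1|^2$
rises from zero to $v^2/2$, the coupling $p_a$ shifts $a$ by
$-p_av^2/(2v_Sm_a^2)$. At zero temperature the phase of the Higgsino mass therefore
changes by
\begin{equation}
|\Delta\arg\mu|=\frac34\,\lambda|\kappa|\,s_{2\beta}|\sin\phi|\,\frac{v^2}{m_a^2}
<\frac{2.4\times10^{-3}}{C}\,.
\end{equation}
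For $t_\beta\ge5$ this is below $5\times10^{-4}$ for all masses and couplings in the
region.

\subsection{A zero for every value of the phase}

We now let $m_A$ fall below its aligned value. Take $t_\beta\to\infty$ with
$\mu$, $M$, $m_s$, $m_a$, and
\begin{equation}
\xi=\mu^2t_\beta^2/m_A^2
\end{equation}
held fixed. Alignment corresponds to $\xi=1$. In this limit $X\to2\mu^2/\xi$,
$Y\to0$, and $t_\beta\DD_H\to0$. Also $m_A^2D_A\to1$ under the integrals, by
dominated convergence. It follows that, uniformly in $\phi$,
\begin{equation}
t_\beta\DD\ \to\ P-(\xi-1)\,Q\,,
\end{equation}
where
\begin{gather}
P=2I_1+\frac{I_2}{\mu^2}-\frac{6k_a}{m_a^2}\,,\qquad
Q=-\frac{2k_s}{m_s^2}-\frac{I_2}{\mu^2}\,,\qquad
k_\sigma=-1.67-0.241\ln\frac{m_\sigma^2}{m_W^2}\,,\nonumber\\
I_1=\int_0^\infty\!dt\,\Big[3\GG D_aD_h(1+\zeta tD_Z)-\frac{\NN_1D_W}{2s_W^2}\Big],
\nonumber\\
I_2=\int_0^\infty\!dt\,\Big[3\eta\GG D_a-\eta\FF D_s-\frac{\NN_2}{s_W^2}\Big].
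\end{gather}
Whenever $P$ and $Q$ are positive, the EDM changes sign at
\begin{equation}\label{zero}
m_A=\mu\,t_\beta\,\sqrt{\frac{Q}{P+Q}}\,.
\end{equation}
This value depends on neither $\phi$ nor, for given masses, $\lambda$. By
continuity, for all large enough $t_\beta$ and every $\phi$, $\DD$ has a zero whose
ratio to this value tends to one.

The conditions $P,Q>0$ hold for every spectrum with
\begin{equation}\label{family}
|\kappa|\le\lambda/3\,,\qquad m_s\le m_a\le3m_s\,,\qquad m_a\ge400\ {\rm GeV}.
\end{equation}
Indeed, Eq.~(\ref{bound}) at $\xi=1$ gives $P\ge2C/m_a^2$. For $Q$ we use the
standard Barr--Zee integrals
\begin{equation}\label{fg}
\int_0^\infty\!dt\,\GG D_i=r\Phi(r)\,,\qquad
\int_0^\infty\!dt\,\FF D_i=r\big[4+2\ln r+(1-2r)\Phi(r)\big],
\end{equation}
where $r=\mu^2/m_i^2$ and $\Phi$ is the decreasing function given in Appendix B.
Equations~(\ref{sumrule}) and (\ref{family}) imply $D_a\le D_s$ and
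$\mu^2\ge3m_s^2$. Hence $m_s^2I_2/\mu^2\le3\eta\,\Phi(3)<3.41$. On the other hand,
$m_s\ge m_a/3$ gives $-2k_s>3.8$. Thus $Q>0$.

The zero is also present in the unexpanded two-loop amplitude. To see this, scale
all heavy masses of such a spectrum by a common factor, keeping $m_h$ fixed. The
coefficient of $\ln\Lambda^2$ is positive in both $\Lambda^2P$ and $\Lambda^2Q$. For
a large fixed $t_\beta$, its coefficient in $\Lambda^2\DD$ therefore has opposite
signs at $\xi=1$ and at some larger fixed $\xi$. The omitted terms fall as a power
of $\Lambda$, so the full amplitude changes sign between these two values once
$\Lambda$ is large enough.

\subsection{An example with a maximal phase}

In the family (\ref{family}), the shift (\ref{delta}) at the zero is acceptable
only for small $\lambda$. A heavier singlet reduces the shift. Consider
\begin{gather}
\lambda=0.35\,,\qquad|\kappa|=0.525\,,\qquad t_\beta=10\,,\qquad\phi=90^\circ,
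\nonumber\\
\mu=300\ {\rm GeV},\qquad M=3\mu\,,\qquad m_s^2=3\mu^2,\qquad m_a^2=18\mu^2,
\label{point}
\end{gather}
with heavy gauginos. This point satisfies Eqs.~(\ref{sumrule}) and (\ref{global}),
and Eq.~(\ref{limit}) reads $|\mu^2\DD|<0.025$.

Table~\ref{tab:point} gives the terms of Eq.~(\ref{main}) without the
large-$t_\beta$ approximation. The $\GG$ and $\FF$ integrals follow from
Eq.~(\ref{fg}) by partial fractions. In the $\NN_j$ terms the $t$ integral is
elementary, and we used a four-point Gauss rule in $x$.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}\hline
$m_A/\mu$ & $\mu^2\DD_1$ & $\mu^2\DD_2$ & $\mu^2\DD_H$ & $\mu^2\DD_W$ & $\mu^2\DD$\\ \hline
6 & 0.036 & 0.067 & $-0.005$ & $-0.207$ & $-0.11$\\
8 & 0.037 & 0.049 & $-0.002$ & $-0.003$ & $+0.08$\\
10 & 0.038 & 0.037 & $-0.002$ & $+0.092$ & $+0.17$\\ \hline
\end{tabular}
\caption{Contributions to the EDM at the point (\ref{point}). The entries
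evaluate the leading-order formula to about $0.005$.}
\label{tab:point}
\end{table}

At $m_A=10\mu$, close to alignment, the EDM is more than six times the limit. It
changes sign between $6\mu$ and $8\mu$. Interpolation in $1/m_A^2$ puts the zero at
$m_A\simeq6.9\mu\simeq2.1$ TeV, and the limit is met within about $\pm4\%$ of this
value. There the $h$--$s$ mixing angle is $0.07$ and $\delta\simeq37$ GeV, so the
light Higgs boson remains close to that of the standard model.

\section{Conclusions}

We have reduced the complete two-loop electron EDM from the tree-level phase of the
NMSSM to the formula (\ref{main}), valid when the new states are heavy. It shows
that the fate of a large phase depends on Higgs alignment. In the region
(\ref{region}) no cancellation is possible, and the phase is limited by
Eqs.~(\ref{limit}) and (\ref{bound}). For smaller $m_A$, the mixing of $h$ with the
CP-even singlet gives a contribution of the opposite sign, which cancels all the
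others on the surface (\ref{zero}). Its sign is set by the $W$ and kite diagrams,
since the top loop alone would make $k_s$ positive. Near this surface a single
maximal phase is compatible with the present electron EDM limit.

We end with some remarks on the scope of these results.
\begin{enumerate}
\item The expansion does not apply to the spectrum of Refs.~\cite{CHLS,singlino},
which has $\mu\simeq115$ GeV and Higgs bosons below 100 GeV. At large $t_\beta$ it
also requires $t_\beta m_W^2\ll|\mu M_{1,2}|$, because some higher-order gaugino
terms lack the factor $1/t_\beta$.
\item The inequality (\ref{bound}) is a statement about the leading two-loop term.
Power corrections and higher loops will modify $C$ and displace the zero. We have
also neglected the electron--nucleon interaction in interpreting Eq.~(\ref{exp}).
\item The point (\ref{point}) has not been confronted with collider searches or
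hadronic EDMs.
\item The singlino source for EWBG is proportional to
$\lambda^2\mu M\sin\phi$~\cite{singlino}, and this factor does not vanish on the
surface (\ref{zero}). We have not computed the phase transition or the baryon
asymmetry there.
\end{enumerate}

\section*{Appendices}
\appendix
\numberwithin{equation}{section}

\section{Barr--Zee vertices}

Vertices of this kind are known~\cite{GR,LPR,Abe}. We derive them in one
convention, $D_\mu=\partial_\mu+ieQA_\mu+\cdots$, because our results depend on
their relative signs.

\begin{itemize}
\item \underline{Electron line}: Attaching the vector to the outgoing left-handed
fermion gives
\begin{equation}
i{\cal L}_{\rm eff}=-ig_ey_e\int\!\frac{d^4k}{(2\pi)^4}\,
\frac{\bar e_L\gamma^\nu k\!\!\!/\,k^\mu(\cA F+\cB\widehat F)_{\mu\nu}\,e_R}
{k^2(k^2-m_\varphi^2)(k^2-m_V^2)}\,.
\end{equation}
The angular average turns the numerator into
$\frac i4k^2(\cA+\cB)\,\bar e_L\sigma\!\cdot\!Fe_R$, and a Wick rotation gives
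Eq.~(\ref{master}). Attaching a neutral vector to $e_R$ reverses both the momentum
and the order of the Dirac matrices. It therefore adds with the same sign.

\item \underline{Fermion loop}: Let $\chi$ have charge $e$ and mass $m_1$, and let
$N$ be neutral with mass $m_2$. Take
\[
-{\cal L}=\varphi^\dagger\bar N(y_LP_L+y_RP_R)\chi
+V_\nu\,\bar\chi\gamma^\nu(g_LP_L+g_RP_R)N+{\rm h.c.}
\]
and define $c_1^\pm=m_1(g_Ly_R\pm g_Ry_L)$ and $c_2^\pm=m_2(g_Ry_R\pm g_Ly_L)$. The
term of the $\chi$ propagator linear in $F$ is
$\frac{ie}4\{\sigma\!\cdot\!F,k\!\!\!/+m_1\}/(k^2-m_1^2)^2$. It contributes
\[
\frac e{8\pi^2}\int_0^1\!\frac{dx}{\Delta_{12}}
\big[x^2c_1^+F+(x^2c_1^-+x\xb c_2^-)\widehat F\big]
\]
to $\cA F+\cB\widehat F$. At zeroth order in $F$ the loop is $p^\nu\Pi(p^2)$, where
$\Pi=\frac1{8\pi^2}\int dx\,(\xb c_2^+-xc_1^+)\ln\Delta_{12}$ up to a constant and
$p^2=-t$. With $P=iD$, this symmetrically ordered expression equals
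$\Pi(P^2)P^\nu+ie\,\Pi'p_\mu F^{\mu\nu}$. The first term drops out in the background
Landau gauge, and the second adds $-e\Pi'$ to $\cA$. Altogether,
\begin{equation}\label{AB}
\cA=\frac e{8\pi^2}\int_0^1\!dx\,\frac{x^3c_1^++x\xb^2c_2^+}{\Delta_{12}}\,,\qquad
\cB=\frac e{8\pi^2}\int_0^1\!dx\,\frac{x^2c_1^-+x\xb\,c_2^-}{\Delta_{12}}\,.
\end{equation}
If both lines are the same charged particle, the result is doubled.

\item \underline{Scalar loop}: Let $c$ be the trilinear coupling in the potential
and $g_V$ the gauge coupling. The covariant derivative at the gauge vertex gives
$\frac{eg_Vc}{16\pi^2}\int dx\,x\xb/\Delta_{12}$. The zeroth-order term is
$\Pi=-\frac{g_Vc}{16\pi^2}\int dx\,(1-2x)\ln\Delta_{12}$. Adding $-e\Pi'$, we find
for each charged line
\begin{equation}\label{scalar}
\cA=\frac{e\,g_Vc}{8\pi^2}\int_0^1\!dx\,\frac{x^2\xb}{\Delta_{12}}\,,\qquad\cB=0\,.
\end{equation}

\item \underline{Singlino loop}: Equation~(\ref{ino}) gives
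$y_R\varphi^\dagger=\lambda e^{i\phi/2}\Phi_u^-$ and
$y_L\varphi^\dagger=-\lambda e^{-i\phi/2}\Phi_d^-$. It also gives the mixing term
$-\bar\Psi^0\epsilon\,\widetilde S$, with $\epsilon=\epsilon_LP_L+\epsilon_RP_R$ and
\[
\epsilon_L=\lambda e^{-i\phi/2}v_u/\sqrt2\,,\qquad
\epsilon_R=-\lambda e^{i\phi/2}v_d/\sqrt2\,.
\]
The neutral line is
$i(k\!\!\!/+\mu)\epsilon(k\!\!\!/+M)/[(k^2-\mu^2)(k^2-M^2)]$. The phase survives only
in $\epsilon_Ry_R$ and $\epsilon_Ly_L$. For these terms Eq.~(\ref{AB}) applies with
\[
c_{1,2}^\pm\to\frac g{\sqrt2}\,\mu M(\epsilon_Ry_R\pm\epsilon_Ly_L)\,,\qquad
\frac1{\Delta_{12}}\to-\frac{\xb}{\Delta_{\mu\mu}\Delta_{\mu M}}\,.
\]
This gives Eq.~(\ref{singlino}).
\end{itemize}

For $\varphi=G^+$, Eqs.~(\ref{master}) and (\ref{AB}) reproduce the entire
gauge-independent $WW$ term of Ref.~\cite{CHLS}, including its sign, so no separate
$WW$ diagram is to be added. In split supersymmetry this sign corresponds to the
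constructive interference with the $\gamma h$ term found in Ref.~\cite{CCK}.
Reference~\cite{GR} has the same loop function but quotes the opposite relative
sign. As a further check, compare a Higgs-dependent phase of the neutral Higgsino
mass with the same phase for the whole doublet. Our formulas give
$-g^2/(g^2+3g'^2)$ for the ratio of the resulting logarithms in $d_e$, as do the
anomalous dimensions of Ref.~\cite{AJMT}.

\section{The kernel $K$}

The kernel $K$ is the coefficient of $c_\ell\,q_{k1}{\rm Im}\,q_{k2}$ in the sum of
the following expressions of Ref.~\cite{AGHP} (arXiv numbering): Eqs.~(24) and (25)
for the top loop, Eqs.~(32), (33), and (36) for the $W$ loops, and Eqs.~(38) and (40)
for the kites. We set $c_\ell=-t_\beta$, $c_u=-1/t_\beta$, and $m_{H^+}=m_A$. These
expressions involve the function $\Phi$, for which
\begin{align}
\Phi(r)&=\frac4{\sqrt{4r-1}}\,{\rm Cl}_2\Big(2\arcsin\frac1{2\sqrt r}\Big)
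\qquad(r>\tfrac14),\\
\Phi(r)&=T+2r(T+2L-2)+r^2(6T+14L-11)+r^3\big(20T+\tfrac{148}3L-\tfrac{310}9\big)+\cdots
\nonumber
\end{align}
at small $r$, with $L=\ln r$ and $T(r)=L^2+\pi^2/3$. Its two-variable form behaves as
$\Phi(\rho,w)\to[2{\rm Li}_2(1-\rho)+\ln\rho\ln w]/(1-\rho)$ for $w\to0$.

\begin{itemize}
\item \underline{Heavy states}: Let $w=m_W^2/m^2$ and $z=m_Z^2/m^2$ tend to zero at
fixed $\rho=m_A^2/m^2$, and write $T=T(w)$. The top loop and the neutral-current kite
vanish. The other terms become
\begin{align}
K_W^{\rm EM}&\to3T-2\ln w-4\,,\nonumber\\
K_W^{\rm NC}&\to\Big(\frac3{4s_W^2}-3\Big)T-2\zeta\ln z\,,\nonumber\\
4s_W^2K_{\rm kite}^{\rm CC}&\to\frac{2(\ln w-1)}w+\ln w-\frac12-3T\,,\nonumber\\
4s_W^2K_W^{\rm CC}&\to\frac{2(1-\ln w)}w-\ln w+\frac12+E(\rho)\,,
\end{align}
where $E(\rho)=2(\rho-1)\rho^{-3}\int_0^\rho d\tau\,\tau^2\ln\tau/(\tau-1)$. The poles
and double logarithms cancel in the sum, leaving
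\begin{equation}\label{Kheavy}
K(m^2)\to-4-2\ln w-2\zeta\ln z+\frac{E(\rho)}{4s_W^2}\,.
\end{equation}

\item \underline{Light state}: For $m=m_h$ and $m_A\to\infty$,
\[
4s_W^2K_W^{\rm CC}\to2(1-\ln w)/w+L_A\,,\qquad L_A=\ln(m_A^2/m_W^2)\,.
\]
The other terms do not involve $m_A$. With $\Phi(w)=4.1267$, $\Phi(z)=3.5310$, and
$\Phi(c_W^2)=2.7682$ we obtain
\begin{gather}
K_W^{\rm EM}=-14.15\,,\qquad K_W^{\rm NC}=-0.07\,,\qquad
K_W^{\rm CC}=10.26+\frac{L_A}{4s_W^2}\,,\nonumber\\
K_{\rm kite}^{\rm NC}=-0.54\,,\qquad K_{\rm kite}^{\rm CC}=-17.67\,,\qquad
K_{\rm top}=10.92+\frac{15.57}{t_\beta^2}\,.
\end{gather}
Equation~(\ref{Kheavy}) gives $K(m_A^2)=-4.02+2\eta L_A$. Hence
\begin{equation}\label{Klight}
\tfrac14\big[K(m_h^2)-K(m_A^2)\big]=-1.81+\frac{3.89}{t_\beta^2}-\frac{3L_A}{16c_W^2}\,.
\end{equation}
\end{itemize}

Substituting Eqs.~(\ref{Kheavy}) and (\ref{Klight}) into Eq.~(\ref{kK}) gives
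Eq.~(\ref{ksigma}). The function $\omega$ can also be written as
\begin{equation}\label{omega}
\omega(\rho)=\int_0^\infty\!\frac{\rho\,d\tau}{\rho+\tau}
\Big[\frac1{1+\tau}-2\int_0^1\!\frac{x^2dx}{1+x\tau}\Big].
\end{equation}
The bracket is non-negative and its integral over $\tau$ is $1/2$. This proves
$0\le\omega\le1/2$.

The dependence of $k_\sigma$ on $m_\sigma$ can be checked without Ref.~\cite{AGHP}. In
the Landau gauge it comes only from Goldstone loops. These follow from Eq.~(\ref{DH})
by replacing $\hat r_\sigma$ with $\hat p_\sigma$ and setting $m_A=0$ inside
$\Delta_{AA}$ and $\Delta_{A\sigma}$. Subtracting the leading $1/m_\sigma^2$ term of
the integrand leaves
\begin{equation}
k_\sigma-k_\sigma\big|_{m_\sigma\to\infty}=m_A^2\int_0^\infty\!dt\,D_A
\Big[\frac\eta2D_\sigma-\frac1{8s_W^2}\int_0^1\!\frac{x^2dx}{m_\sigma^2+xt}\Big],
\end{equation}
in agreement with Eqs.~(\ref{ksigma}) and (\ref{omega}).

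\end{document}
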